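# Cocycle weights and causal structure in spacetimes with ergoregions or discrete time symmetry

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

This note classifies the causal behavior of spacetimes that have a time-translation symmetry, without requiring the symmetry to be timelike or even continuous.

Harris [Hr], building on [GHr], treats spacetimes with a complete Killing field that is timelike everywhere. A photon sent around a loop of stationary observers returns after a time that may differ from the length of the loop. The discrepancy is the *fundamental cocycle*, and the supremum of its ratio to length is the *weight*. The main theorem of [Hr] (Theorem 2.18) obtains the causal class from the weight, supplemented at weight 1 by the behavior of weight-realizing sequences. Herrera and Javaloyes [HJ] recast this in terms of pre-Randers metrics and added causal simplicity. For compact orbit spaces, Minguzzi [Mi3, §12] related the weight to Mañé's critical value and to the least norm of a drift-form. All of these results need a timelike Killing field. So does the theorem of Javaloyes and Sánchez [JS] that distinction implies a standard splitting.

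In an ergoregion there are no stationary observers and no observer metric, and [Hr] accordingly restricts Kerr to $r>2m$. Results that do allow ergoregions start high on the causal ladder. The wind Finslerian theory of [CJS] assumes a spacelike slice transverse to the Killing field, hence stable causality. Radu [R, §2.1] constructs such a slice in a domain of outer communication assumed to be globally hyperbolic. For other groups, the closest results assume compactness: of the quotient in [Su], of the Cauchy surfaces in [GZ], and of the group in [Mü].

We assume only that $\mathbb R$ or $\mathbb Z$ acts conformally and that each event can send a timelike signal to a later point of its own orbit. Such an action will be called *advancing*. The class includes all stationary-complete spacetimes, all stationary domains of outer communication, and their time-periodic analogues. Lengths are measured by any invariant timelike 1-form, or *clock form*. Each clock form has a cocycle and a weight, and the primary Killing form gives those of [Hr]. Letting the clock form vary turns the inequality "weight $<1$" into a necessary and sufficient test.

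Section 1 sets up the weights, section 2 proves the causal results, and section 3 gives examples.

### Summary of Highlights

In each statement the action is advancing.

**Result A (Theorem 2.5).** *$M$ is globally hyperbolic if and only if some complete clock form has weight less than 1. In that case there is an equivariant Cauchy temporal function whose differential is a complete clock form.*

Call the action *tame* if the set of points at which no complete conformal Killing field is timelike has spatially bounded components. This covers spatially compact ergoregions and the whole Kerr exterior.

**Result B (Theorem 2.7).** *For a tame action, the following are equivalent: future or past distinction, causal continuity, existence of an equivariant temporal function, and existence of a clock form of weight less than 1.*

**Result C (Theorem 2.8).** *For a tame action, the cocycles and their weights decide which of six classes contains $M$:*

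1. *vicious;*
2. *neither vicious nor causal;*
3. *causal but imprisoning;*
4. *non-imprisoning but not distinguishing;*
5. *causally continuous but not globally hyperbolic;*
6. *globally hyperbolic.*

**Result D (Theorem 2.9).** *If $M$ is globally hyperbolic, then every clock form $\alpha$ satisfies*
$$1-\operatorname{wt}(\alpha)=\sup_\tau\,\inf_v\, \frac{d\tau(v)}{\alpha(v)},$$
*where $\tau$ ranges over equivariant temporal functions and $v$ over future causal vectors.*

**Examples.** Example 3.2 is a vicious spacetime that becomes stably causal when its ergoregion is discarded. Example 3.4 is a stationary domain of outer communication that is distinguishing but not stably causal, so tameness cannot be dropped from Result B.

## 1. Advancing Actions and Their Cocycles

A spacetime $(M,g)$ is smooth, connected and time-oriented. Causal vectors are nonzero and future-directed. An inequality between 1-forms means the inequality on all causal vectors. A *temporal function* is a smooth $\tau$ with $d\tau>0$. We call $M$:

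- *vicious* if $x\ll y$ for all $x,y$;
- *non-imprisoning* if no future- or past-inextendible causal curve lies in a compact set;
- *reflecting* if $y\in\overline{I^+(x)}\iff x\in\overline{I^-(y)}$, or equivalently $I^+(y)\subset I^+(x)\iff I^-(x)\subset I^-(y)$.

We use the following standard facts; see [Mi1], and [BS] for (F4). Lengths refer to any Riemannian metric.

- **(F1)** $M$ is non-imprisoning iff the causal curves contained in any given compact set have bounded length. Future or past distinction implies non-imprisonment, which implies causality. If $M$ is strongly causal and $A$ is compact, the part of a causal curve lying in $A$ has length bounded independently of the curve.
- **(F2)** A point of $\overline{I^+(x)}\setminus J^+(x)$ is the future endpoint of a past-inextendible causal curve contained in $\overline{I^+(x)}$.
- **(F3)** Causal continuity (distinguishing and reflecting) implies stable causality. This implies strong causality, which implies distinction.
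- **(F4)** $M$ is stably causal iff it has a temporal function. A globally hyperbolic spacetime has one that is onto $\mathbb R$ and has Cauchy level sets.
- **(F5)** $M$ is globally hyperbolic iff it is non-imprisoning and every $J^+(x)\cap J^-(y)$ is relatively compact.

**Definition 1.1.** Let $G$ be $\mathbb R$ or $\mathbb Z$, acting smoothly on $M$ by conformal maps that preserve time orientation. The action is *advancing* if for each $x$ there is a $t>0$ in $G$ with $x\ll t\cdot x$. A function $\tau$ is *equivariant* if $\tau(t\cdot x)=\tau(x)+t$. A *circuit* of *lapse* $T\in G$ is a causal curve from some point $x$ to $T\cdot x$.

Throughout sections 1 and 2 the action is advancing. We write $ds$ for Lebesgue or counting measure on $G$, and $K$ for the generator when $G=\mathbb R$. If $\gamma$ is a circuit of lapse $T$, joining $n$ successive translates of it gives a circuit $\gamma^n$ of lapse $nT$.

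**Lemma 1.2.** *For each compact $A\subset M$ there is a positive $T_A\in G$ such that $x\ll t\cdot y$ for all $x,y\in A$ and all $t\ge T_A$ in $G$. For $t=T_A$, the joining curves can be chosen inside one compact set.*

*Proof.* The set $S(x)=\{t>0: x\ll t\cdot x\}$ is a nonempty semigroup, open in $G$. Fix $o\in M$ and $p\in S(o)$. Every $S(x)$ contains a multiple of $p$. This is clear for $\mathbb Z$, and for $\mathbb R$ an open semigroup of positive numbers contains all large numbers.

The increasing union $U=\bigcup_{k\ge1} I^+((-kp)\cdot o)$ is open and $p\mathbb Z$-invariant. Let $z\in\overline U$ and $mp\in S(z)$. The neighborhood $I^-(mp\cdot z)$ of $z$ meets $U$, so $mp\cdot z\in U$, and hence $z\in U$. By connectedness $U=M$. Dually, $\bigcup_k I^-(kp\cdot o)=M$.

Choose $k$ so that the compact set $(G\cap[0,p])\cdot A$ lies in $I^+((-kp)\cdot o)\cap I^-(kp\cdot o)$, and put $T_A=2kp$. For $t=jp+r$ with $j\ge2k$ and $0\le r<p$,
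$$x\ll kp\cdot o\le (j-k)p\cdot o\ll jp\cdot(r\cdot y)=t\cdot y .$$

For the last claim, exhaust $M$ by relatively compact open sets. Their intrinsic chronology relations form an increasing open cover of the compact set $A\times (T_A\cdot A)$, so one of them contains it. ∎

For stationary domains of communication, the bundle structure in the next statement goes back to Carter [C].

**Proposition 1.3.** *$M$ is vicious iff some circuit has negative lapse. If $M$ is not vicious, the following hold.*

*(a) The action is free and proper, so $\pi:M\to Q=M/G$ is a principal bundle. If $G=\mathbb R$, then $M$ is chronological.*

*(b) There exist a smooth equivariant function and a smooth invariant 1-form $\alpha>0$.*

*(c) Let $\zeta$ be continuous and equivariant. Then $(\pi,\zeta):M\to Q\times\mathbb R$ is proper. For each compact $B\subset Q$ there is a constant $C_B$ such that*
$$\zeta(y)\ge\zeta(x)-C_B\qquad\text{whenever } x\le y \text{ and } x,y\in\pi^{-1}(B).\tag{1.1}$$

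*Proof.* A vicious spacetime has circuits of every lapse. Conversely, suppose $x\le(-t)\cdot x$ with $t>0$. Given $y,z$, put $T=T_{\{x,y,z\}}$. Then $y\ll T\cdot x\le(T-nt)\cdot x\ll z$ for large $n$.

(a) If $x$ and $t\cdot x$ lie in a compact set $A$, then $t\cdot x\ll T_A\cdot x$. No lapse is negative, so $t\le T_A$, and by symmetry $|t|\le T_A$. Thus the action is proper, and its stabilizers, being bounded subgroups, are trivial. For $G=\mathbb R$, the relation $x\ll x$ would give $x\ll(-\epsilon)\cdot x$ for small $\epsilon>0$.

(b) A proper action has a cutoff function. This is a smooth $\psi\ge0$ with $\int_G\psi(s\cdot x)\,ds=1$ whose support meets $\pi^{-1}(B)$ in a compact set for each compact $B$. The function $-\int_G s\,\psi(s\cdot x)\,ds$ is equivariant. For any 1-form $\alpha_0>0$, the form $\int_G s^*(\psi\alpha_0)\,ds$ is invariant and positive.

(c) We have $\pi^{-1}(B)\subset G\cdot A_0$ for some compact $A_0$. A bound on $\zeta(s\cdot a)$ with $a\in A_0$ is a bound on $s$, which gives properness.

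Let $A=\pi^{-1}(B)\cap\zeta^{-1}[0,1]$. Write $x=m\cdot x'$ and $y=n\cdot y'$ with $m,n\in\mathbb Z$ and $x',y'\in A$. Then
$$x'\le(n-m)\cdot y'\ll(n-m+T_A)\cdot x',$$
so $n-m\ge-T_A$. Take $C_B=T_A+1$. ∎

**Definition 1.4.** A *clock form* is a smooth $G$-invariant 1-form $\alpha>0$. For a causal curve put $L_\alpha(\gamma)=\int_\gamma\alpha$. The *fundamental cocycle* of $\alpha$, evaluated on a circuit of lapse $T(\gamma)$, and the *weight* of $\alpha$ are
$$\beta_\alpha(\gamma)=L_\alpha(\gamma)-T(\gamma),\qquad \operatorname{wt}(\alpha)=\sup_{\text{circuits }\gamma}\frac{\beta_\alpha(\gamma)}{L_\alpha(\gamma)} .$$
If $M$ is not vicious and $B\subset Q$, the *local weight* $\operatorname{wt}(\alpha;B)$ is the same supremum over circuits contained in $\pi^{-1}(B)$. It is $-\infty$ if there are none.

Thus $1-\operatorname{wt}(\alpha)$ is the best constant $c$ in the inequality $T\ge cL_\alpha$. In particular, $\operatorname{wt}(d\tau)=0$ for an equivariant temporal function $\tau$.

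Let $g_\alpha$ be the metric conformal to $g$ in which $\alpha$ has unit length. It is $G$-invariant. Write $g_\alpha=-\alpha^2+k$, where $k$ is positive semidefinite and its kernel is spanned by a vector $e_0$ with $\alpha(e_0)=1$. Define
$$|e|_\alpha=\max\{|\alpha(e)|,\ k(e,e)^{1/2}\}.$$
This norm equals $\alpha$ on causal vectors. It is within a factor $\sqrt2$ of the norm of the Riemannian metric $\alpha^2+k$. We call $\alpha$ *complete* if that metric is complete.

The norm is an infinitesimal form of the null distance of [SV]:
$$|e|_\alpha=\min\{\alpha(v_+)+\alpha(v_-): e=v_+-v_-,\ v_\pm\text{ causal or }0\}.\tag{1.2}$$
The triangle inequality gives "$\le$". If $e=ae_0+e'$ with $\alpha(e')=0$ and $N=|e|_\alpha>0$, equality is attained by $v_\pm=\frac12(N\pm a)(e_0\pm e'/N)$.

Formula (1.2) has two consequences. A 1-form $\eta$ with $-C\alpha\le\eta\le C\alpha$ satisfies $|\eta(e)|\le C|e|_\alpha$ for all vectors $e$. Also, a clock form that dominates a positive multiple of a complete one is complete.

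**Proposition 1.5.** *Let $M$ be stationary-complete and satisfy the observer-manifold condition of [Hr]. Let $\alpha=g(K,\cdot)/g(K,K)$. Then $\operatorname{wt}(\alpha)$ is the weight $\operatorname{wt}(\beta_M)$ of [Hr], and $\alpha$ is complete iff $M$ is spatially complete.*

*Proof.* In the notation of [Hr], $\alpha=d\tau+\pi^*\omega$ and $g_\alpha=-\alpha^2+\pi^*\bar h$. A circuit $\gamma$ over a loop $c$ has $\beta_\alpha(\gamma)=\int_c\omega=\beta_M\langle c\rangle$. It also has $L_\alpha(\gamma)\ge L(c)$, with equality for the null lift. Reversing $c$ changes the sign of $\int_c\omega$, so both weights equal $\sup_c|\int_c\omega|/L(c)$. As shown in [Hr], the choice of base-point does not affect this number.

The projection $\pi$ is a Riemannian submersion from $\alpha^2+\pi^*\bar h$ to $\bar h$, and its fibers are the orbits of a proper isometric action. Hence one metric is complete iff the other is. ∎

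## 2. Weights and Causal Properties

We first show that a weight below 1 limits the lengths of causal curves.

**Proposition 2.1.** *Suppose $\operatorname{wt}(\alpha)=w<1$. Then every causal curve $\sigma$ with both endpoints in a compact set $A$ satisfies*
$$L_\alpha(\sigma)\le T_A/(1-w).\tag{2.1}$$
*Consequently $M$ is distinguishing.*

*Proof.* If $\sigma$ runs from $x$ to $y$, append a timelike curve from $y$ to $T_A\cdot x$. The result is a circuit of lapse $T_A$, which gives (2.1).

Suppose $I^+(x)=I^+(y)$ with $x\ne y$. Take disjoint compact neighborhoods $U$ of $x$ and $V$ of $y$, at $|\cdot|_\alpha$-distance $\delta>0$. Pick $z_0\in U\cap I^+(x)$. Since $y\ll z_0$, there is $z_1\in V$ with $y\ll z_1\ll z_0$. Since $x\ll z_1$, there is $z_2\in U$ with $x\ll z_2\ll z_1$, and so on. The resulting timelike curve from $z_n$ to $z_0$ has length at least $n\delta$, contradicting (2.1) for $A=U\cup V$. Past distinction is dual. ∎

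Conversely, local bounds on length give bounds on weight.

**Proposition 2.2.** *Suppose $M$ is not vicious, and let $\alpha$ be a clock form.*

*(a) $M$ is non-imprisoning iff $\operatorname{wt}(\alpha;B)<1$ for every compact $B\subset Q$.*

*(b) Suppose $M$ is strongly causal. For each compact $B$ there is $\ell>0$ such that the part $\gamma_B$ of any circuit $\gamma$ lying over $B$ satisfies*
$$L_\alpha(\gamma_B)\le\ell\, T(\gamma).\tag{2.2}$$
*Moreover, some clock form has weight less than 1.*

*Proof.* Fix a smooth equivariant $\zeta$, and put $A=\pi^{-1}(B)\cap\zeta^{-1}[0,1]$.

(b) By (F1) and invariance, the part of a causal curve in any one translate $m\cdot A$ has length at most some $\ell$. We may assume that $\gamma$ meets $\pi^{-1}(B)$. After a cyclic shift, it starts at a point $x$ there.

By (1.1), the points of $\gamma^n$ over $B$ satisfy
$$\zeta(x)-C_B\le\zeta\le\zeta(x)+nT+C_B .$$
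They therefore lie in at most $nT+2C_B+2$ integer translates of $A$. Hence $nL_\alpha(\gamma_B)\le\ell(nT+2C_B+2)$, and letting $n\to\infty$ gives (2.2).

Now take a locally finite partition of unity $\{\varphi_i\}_{i\ge1}$ on $Q$ with compact supports, and let $\ell_i$ be the corresponding constants. The clock form $\alpha'=\sum_i2^{-i}\ell_i^{-1}(\varphi_i\circ\pi)\,\alpha$ has $L_{\alpha'}\le T$ on circuits, so its weight is at most 0.

(a) Let $M$ be non-imprisoning, and consider a causal curve lying wholly over $B$. By (1.1), between its first and last visits to $A$ it stays in the compact set $\pi^{-1}(B)\cap\zeta^{-1}[-C_B,1+C_B]$. By (F1), its part in $A$ has length at most some $\ell$. The count in (b) then gives $L_\alpha\le\ell T$ for circuits over $B$. Thus $\operatorname{wt}(\alpha;B)\le1-1/\ell$.

Conversely, let $A'$ be compact. By Lemma 1.2, the causal curves in $A'$ extend to circuits of lapse $T_{A'}$ lying over a single compact set $B$. Their lengths are at most $T_{A'}/(1-\operatorname{wt}(\alpha;B))$, and (F1) applies. ∎

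Equivariant functions will come from averaging along orbits, the device used in [R, §2.1]. A *step* is a smooth $\theta:M\to[0,1]$ with $d\theta\ge0$ that equals 0 on some $I^-(p)$ and 1 on some $I^+(q)$.

**Lemma 2.3.** *For a step $\theta$, the function*
$$\tau_\theta(x)=\int_G\big(\theta(s\cdot x)-\mathbf 1_{s>0}\big)\,ds$$
*is smooth and equivariant, and $d\tau_\theta\ge0$. At every point where $d\theta>0$ we also have $d\tau_\theta>0$.*

*Proof.* For $x$ in a compact set $A$, the integrand vanishes when $|s|\ge T_{A\cup\{p,q\}}$. So $\tau_\theta$ is smooth and $d\tau_\theta=\int_Gs^*d\theta\,ds$, which gives both inequalities. A change of variable gives
$$\tau_\theta(t\cdot x)-\tau_\theta(x)=\int_G(\mathbf 1_{s>0}-\mathbf 1_{s>t})\,ds=t.\qquad∎$$

**Proposition 2.4.** *$M$ is stably causal iff it has an equivariant temporal function.*

*Proof.* One direction is (F4). For the other, let $t$ be a temporal function. Given $x$, choose $p\ll x\ll q$. Let $\chi$ be smooth and nondecreasing, equal to 0 below $t(p)$ and to 1 above $t(q)$, with $\chi'(t(x))>0$. Then $\chi\circ t$ is a step whose differential is positive near $x$.

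Countably many such neighborhoods cover $M$; call the corresponding steps $\theta_i$. Choose $c_i>0$ with sum 1, decreasing fast enough that $\sum c_i\tau_{\theta_i}$ converges with all derivatives on compact sets. The sum is equivariant and temporal. ∎

When $G=\mathbb R$ and $K$ is Killing, such a function presents $M$ as $\mathbb R\times Q$ with $K=\partial_\tau$ and spacelike slices. This is the splitting assumed in [CJS].

The next theorem gives an equivariant form of the completely uniform temporal functions of [BSu] and [BG]. The proof balances a time adapted to a future cone against one adapted to a past cone. That idea is borrowed from Matveev's completion of Finsler metrics [Ma].

**Theorem 2.5.** *The following are equivalent:*

1. *$M$ is globally hyperbolic.*
2. *There is an equivariant temporal function $\tau$ with $d\tau$ complete.*
3. *Some complete clock form has weight less than 1.*

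*The level sets of a function as in (2) are Cauchy hypersurfaces.*

*Proof.* Since $\operatorname{wt}(d\tau)=0$, (2) implies (3). The Cauchy property holds because inextendible curves have infinite length in a complete metric.

Assume (3). By Proposition 2.1, $M$ is distinguishing and its causal diamonds are bounded. They are relatively compact by completeness, so (F1) and (F5) give (1).

Assume (1), and fix $o\in M$. The spacetimes $I^\pm(o)$ are globally hyperbolic, so they carry Cauchy temporal functions $t_\pm$ onto $\mathbb R$. Let $\chi$ be smooth and nondecreasing, equal to 0 on $(-\infty,0]$ and to 1 on $[1,\infty)$. Define
$$\theta^+=\begin{cases}\chi\circ t_+&\text{on }I^+(o),\\0&\text{elsewhere,}\end{cases}\qquad \theta^-=\begin{cases}\chi\circ t_-&\text{on }I^-(o),\\1&\text{elsewhere.}\end{cases}$$

These are steps, and only smoothness across $\partial I^\pm(o)$ needs comment. A timelike curve issuing from $z\in\partial I^+(o)$ is, with $z$ removed, past-inextendible in $I^+(o)$. It therefore contains a point $z'$ with $t_+(z')<0$. Then $\theta^+$ vanishes on the neighborhood $I^-(z')$ of $z$. The argument for $\theta^-$ is dual.

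Put $\tau^\pm=\tau_{\theta^\pm}$ and
$$f(x)=\tau^-(x)-\tau^+(x)=\int_G(\theta^--\theta^+)(s\cdot x)\,ds .$$
The function $f$ is invariant. The integrand is nonnegative, and it equals 1 when $s\cdot x\notin I^+(o)\cup I^-(o)$.

We claim that $f$ is proper on $Q$. Suppose $f(x)\le a$. The set $S=\{s: s\cdot x\ll o\}$ is nonempty and bounded above, by Lemma 1.2 and chronology. Choose $s_1\in S$ with $s_1>\sup S-1$. The set $G\cap(s_1+1,s_1+a+3]$ misses $S$ and has measure greater than $a$. So it contains an $s_2$ with $o\ll s_2\cdot x$, and
$$(s_1-s_2)\cdot o\ll s_1\cdot x\ll o .$$
By Lemma 1.2, some point $p_a$ precedes the whole compact set $(G\cap[-a-3,0])\cdot o$. Hence the orbit of $x$ meets the compact set $J^+(p_a)\cap J^-(o)$. This proves the claim.

Take $\tau_0$ from Proposition 2.4 and set $\tau=\frac13(\tau_0+\tau^++\tau^-)$. This is an equivariant temporal function, and
$$-3\,d\tau\le df\le3\,d\tau .$$
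By (1.2), the map $(f,\tau):M\to\mathbb R^2$ is Lipschitz for $|\cdot|_{d\tau}$. It is proper by the claim and Proposition 1.3(c). Closed bounded sets are therefore compact, and (2) follows. ∎

We turn to the middle of the causal ladder. A timelike Killing field makes a spacetime reflecting, by an argument of Clarke and Joshi [CJ]. We shall carry that conclusion across an ergoregion by following limit curves.

**Definition 2.6.** Let $E$ be the set of points at which no complete conformal Killing field of $M$ is timelike. A set is *spatially bounded* if it lies in $G\cdot A$ for some compact $A$. The action is *tame* if every connected component of $E$ is spatially bounded.

For $G=\mathbb R$, it suffices that each component of the ergoregion $\{g(K,K)\ge0\}$ be spatially bounded. There may be infinitely many components.

**Theorem 2.7.** *Let the action be tame. If $M$ is non-imprisoning, it is reflecting. Furthermore, the following are equivalent:*

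1. *$M$ is future-distinguishing or past-distinguishing.*
2. *$M$ is causally continuous.*
3. *$M$ has an equivariant temporal function.*
4. *Some clock form has weight less than 1.*

*Proof.* Let $M$ be non-imprisoning, hence not vicious, and let $y\in\overline{I^+(x)}$. We show that $x\in\overline{I^-(y)}$. The opposite implication follows by reversing both the time orientation and the action.

If $x\le y$, the conclusion is immediate. Otherwise, (F2) gives a past-inextendible causal curve $\lambda\subset\overline{I^+(x)}$ ending at $y$.

Suppose $\lambda\subset E$. Then $\lambda$ lies in one component of $E$. So some compact $B\subset Q$ contains $\pi(x)$ and $\pi(\lambda)$ in its interior. Fix a continuous equivariant $\zeta$. Each $z\in\lambda$ causally precedes $y$ and is a limit of points of $I^+(x)\cap\pi^{-1}(B)$. By (1.1),
$$\zeta(x)-C_B\le\zeta(z)\le\zeta(y)+C_B .$$
Thus $\lambda$ lies in a compact set, a contradiction.

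Hence there are a point $z\in\lambda$ and a complete conformal Killing field that is future timelike at $z$. Let $\psi_s$ be its flow. For small $s>0$ we have $z\ll\psi_s(z)$. Since $z\in\overline{I^+(x)}$, this gives $x\ll\psi_s(z)$, and so $\psi_{-s}(x)\ll z\le y$. Letting $s\to0$ gives $x\in\overline{I^-(y)}$.

Now (1) implies non-imprisonment, hence reflectivity. In a reflecting spacetime the two kinds of distinction coincide, so (2) follows. By (F3) and Proposition 2.4, (2) implies (3). Since $\operatorname{wt}(d\tau)=0$, (3) implies (4). Proposition 2.1 shows that (4) implies (1). ∎

We can now state the classification.

**Theorem 2.8.** *For any advancing action, exactly one of the following cases occurs. In cases (2)–(6) no circuit has negative lapse, every weight is at most 1, and $\alpha$ denotes an arbitrary fixed clock form.*

1. *Some circuit has negative lapse, so any clock form has weight greater than 1. Then $M$ is vicious.*
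2. *Some circuit has $\beta_\alpha=L_\alpha$. Then $M$ is neither vicious nor causal. It is chronological if $G=\mathbb R$.*
3. *No circuit has $\beta_\alpha=L_\alpha$, but $\operatorname{wt}(\alpha;B)=1$ for some compact $B$. Then $M$ is causal but imprisoning.*
4. *$\operatorname{wt}(\alpha;B)<1$ for all compact $B$, but every clock form has weight 1. Then $M$ is non-imprisoning but not strongly causal. If the action is tame, $M$ is neither future- nor past-distinguishing.*
5. *Some clock form has weight less than 1, but no complete one does. Then $M$ is distinguishing but not globally hyperbolic. If the action is tame, $M$ is causally continuous and has an equivariant temporal function.*
6. *Some complete clock form has weight less than 1. Then $M$ is globally hyperbolic.*

*Proof.* Proposition 1.3 gives case (1) and the chronology statement in (2). The equation $\beta_\alpha=L_\alpha$ says that the lapse is 0. Since the action is free, this means that the circuit is a closed causal curve, which separates (2) from the later cases.

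Proposition 2.2(a) separates (3) from (4). By Proposition 2.1 and (F1), a clock form of weight less than 1 excludes (2) and (3). So the six cases are exclusive and exhaustive. The remaining conclusions are Propositions 2.1 and 2.2(b) and Theorems 2.5 and 2.7. ∎

The exact value of the weight also has a meaning. To find it we add a dimension, in the spirit of the product trick of [Mi2]. We then apply the preceding theorems to a Killing field that is spacelike everywhere.

**Theorem 2.9.** *Let $\alpha$ be a clock form. Assume one of the following:*

*(i) $M$ is globally hyperbolic.*

*(ii) $G=\mathbb R$, and outside an invariant set $Z$ with spatially bounded components, $K$ is timelike and $\alpha(K)=1$.*

*Then for each $c$ with $0<c<1-\operatorname{wt}(\alpha)$ there is an equivariant temporal function with $d\tau>c\alpha$. For $c>1-\operatorname{wt}(\alpha)$ there is none.*

*Proof.* The last sentence follows by integrating over circuits.

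In case (i) we may assume that $\alpha$ is complete. To arrange this, replace $\alpha$ by $\alpha+\delta\,d\tau_0$, with $\tau_0$ from Theorem 2.5(2). The new form is complete and dominates $\alpha$. It increases the length of each circuit by $\delta T$, so the inequality $c<1-\operatorname{wt}$ survives for small $\delta>0$.

Put $w=\operatorname{wt}(\alpha)$, and choose $\epsilon>0$ with $c+\epsilon<1-w$. Define
$$\hat M=(M\times\mathbb R)/\mathbb Z,\qquad n\cdot(x,r)=(n\cdot x,r+n),\qquad \hat g=g_\alpha+\epsilon^{-2}(dr-c\alpha)^2 .\tag{2.3}$$
Time-orient $\hat M$ by the pullback $\hat\alpha$ of $\alpha$. Let $\mathbb R$ act isometrically by $s*[x,r]=[x,r-s]$. Then $\hat\alpha$ is a clock form of unit length. A causal vector $(v,\dot r)$ has $v$ causal and
$$|\dot r-c\alpha(v)|\le\epsilon\,\alpha(v).\tag{2.4}$$

A circuit of lapse $s$ in $\hat M$ lifts to a curve from $(x,r)$ to $(T\cdot x,\,r-s+T)$, for some $T\in\mathbb Z$. Its projection $\gamma$ to $M$ is a circuit of lapse $T$. By (2.4),
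$$s=T-\Delta r\ge(1-w-c-\epsilon)\,L_\alpha(\gamma)>0 .\tag{2.5}$$
Through each point of $M$ there is a timelike circuit of integer lapse, by Lemma 1.2. Its lift with $dr=c\alpha$ is timelike. So (2.5) shows that the action on $\hat M$ is advancing and that $\operatorname{wt}(\hat\alpha)<1$.

In case (i), the norm $|(e,\dot r)|_{\hat\alpha}$ dominates both $|e|_\alpha$ and $|\dot r|/(c+\epsilon)$. Thus $\hat\alpha$ is complete, and Theorem 2.5 applies to $\hat M$.

In case (ii), $K+c\,\partial_r$ is a complete Killing field on $\hat M$, timelike away from $Z$. The orbit space $\hat M/\mathbb R=M/\mathbb Z$ is a circle bundle over $Q$. A connected subset of $\hat M$ lying over $\pi(Z)$ projects into the image of a single component of $Z$, so it is spatially bounded. The action on $\hat M$ is therefore tame, and Theorem 2.7 applies.

In both cases $\hat M$ has an equivariant temporal function. On $M\times\mathbb R$ it has the form $\sigma(x)-r$, with $\sigma(n\cdot x)=\sigma(x)+n$ for integers $n$. Evaluating its differential on the causal vectors $(v,c\alpha(v))$ gives $d\sigma>c\alpha$.

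If $G=\mathbb Z$, take $\tau=\sigma$. If $G=\mathbb R$, take
$$\tau(x)=\int_0^1(\sigma(s\cdot x)-s)\,ds .$$
This is equivariant because the integrand has period 1 in $s$. It satisfies $d\tau>c\alpha$ because $\alpha$ is invariant. ∎

Result D follows, with Proposition 2.4 covering the case $\operatorname{wt}(\alpha)=1$.

For isolated systems without horizons, a single weight decides global hyperbolicity.

**Corollary 2.10.** *Suppose $M$ is not vicious. Let $\alpha$ be a complete clock form that equals $d\zeta$ outside $\pi^{-1}(B)$, where $\zeta$ is smooth and equivariant and $B$ is compact. Then*
$$M\text{ is non-imprisoning}\iff\operatorname{wt}(\alpha)<1\iff M\text{ is globally hyperbolic.}$$

The hypothesis on $\alpha$ holds for stationary or time-periodic asymptotically flat spacetimes with spatially compact interior. Take $\zeta$ to be the coordinate time on the ends. Ergoregions are allowed.

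*Proof.* Let $M$ be non-imprisoning, and fix $x,y$. Enlarge $B$ to contain $\pi(x)$ and $\pi(y)$. On a causal curve from $x$ to $y$, the points over $B$ have $\zeta\in[\zeta(x)-C_B,\zeta(y)+C_B]$. They therefore lie in a fixed compact set.

The length of each excursion away from $\pi^{-1}(B)$ is its increment in $\zeta$, which is at most $\zeta(y)-\zeta(x)+2C_B$. So $J^+(x)\cap J^-(y)$ is bounded, and $M$ is globally hyperbolic by (F5).

Next let $M$ be globally hyperbolic. By invariance and compactness, $\alpha-d\zeta\le C\alpha$ over $B$ for some $C>0$. Then (2.2) gives $L_\alpha\le(1+C\ell)T$ on circuits, so $\operatorname{wt}(\alpha)<1$.

Finally, $\operatorname{wt}(\alpha)<1$ implies non-imprisonment by Proposition 2.1. ∎

The last corollary concerns the time-shifted regluings of [Hr, Remark 1.8]. Let $G=\mathbb R$, and let $\xi$ be a closed 1-form on $Q$. Define $M_\xi$ by transporting the metric under the bundle automorphism $P_\xi(v)=v+\xi(\pi_*v)K$.

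**Corollary 2.11.** *Suppose $K$ has a timelike orbit, $M$ is globally hyperbolic, and $M_\xi$ is chronological. Then $M_{\lambda\xi}$ is globally hyperbolic for $0\le\lambda<1$.*

*Proof.* A circuit of $M$ with lapse $T$ and projection $c$ corresponds to a circuit of $M_{\lambda\xi}$ with lapse $T+\lambda\int_c\xi$. A timelike circuit through any point can be routed along the timelike orbit for arbitrarily long. So the action on each $M_{\lambda\xi}$ is advancing.

Let $\alpha=d\tau$, with $\tau$ from Theorem 2.5(2). The form $\alpha\circ P_{\lambda\xi}^{-1}$ is a clock form on $M_{\lambda\xi}$, and it assigns length $T$ to the corresponding circuit. It is complete, because it induces the same quotient metric on $Q$ as $\alpha$ does.

Since $M_\xi$ is not vicious, $T+\int_c\xi\ge0$. Hence $T+\lambda\int_c\xi\ge(1-\lambda)T$. The weight is at most $\lambda$, and Theorem 2.5 applies. ∎

**Remark 2.12.** For a timelike Killing field, $E$ is empty. Cases (1) and (2) of Theorem 2.8 are then the first two categories of [Hr, Theorem 2.18]. Cases (3) and (4) subdivide the causal, non-distinguishing category there. Cases (5) and (6) replace the remaining three categories.

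In that setting, Theorem 2.9(ii) gives
$$\operatorname{wt}(\beta_M)=\inf_\tau\sup_Q\|\omega_\tau\|_{\bar h}$$
for weights below 1, and rescaling $\bar h$ extends this to all weights. This special case is in [Mi3] for compact $Q$; compare [FM] for the noncompact Hamiltonian setting.

Theorem 2.8 does not address causal simplicity. For $G=\mathbb Z$, it does not decide chronology within case (2).

## 3. Examples

### Spacetimes with Ergoregions

**Example 3.1: Domains of outer communication.** Let $K$ be a complete Killing field with a future timelike orbit $\Gamma$ through $o$, and let $M=I^+(\Gamma)\cap I^-(\Gamma)$. If $a\cdot o\ll x\ll b\cdot o$, then
$$x\ll b\cdot o\ll(a+t)\cdot o\ll t\cdot x\qquad\text{for } t>b-a .$$
So the action is advancing, with no causality assumption.

In the Kerr exterior $r>r_+$, the ergoregion reaches the horizon and is not spatially bounded. At each point, however, $\partial_t+\Omega\,\partial_\phi$ is timelike for some constant $\Omega$. Thus $E$ is empty and the action is tame.

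**Example 3.2: A threshold set inside the ergoregion.** On $\mathbb R\times\mathbb T^2$, with $\lambda\ge0$, let
$$\alpha=dt+\lambda\,dy,\qquad g=-\alpha^2+dx^2+(dy-V(x)\alpha)^2 .$$
Then $K=\partial_t$ is timelike exactly where $|V|<1$; assume that this set is nonempty. From any orbit, a timelike curve can reach that set, adjust $y$ and wait there, and then return. So the action is advancing.

Let $V_*=\max V$. We have $\beta_\alpha=\lambda\int dy$ and $dy\le(1+V_*)\alpha$. Equality holds on a null circuit over a circle where $V=V_*$. Hence
$$\operatorname{wt}(\alpha)=\lambda(1+V_*).$$
Since $Q$ is compact, $\alpha$ is complete. Thus $M$ is in case (6), (2) or (1) according as this number is less than, equal to, or greater than 1.

Suppose $V_*>1$ and $1/(1+V_*)<\lambda\le\frac12$. Then $M$ is vicious. Yet $dt=\alpha-\lambda\,dy>0$ wherever $|V|<1$, so the region in which $K$ is timelike is stably causal.

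### Borderline Behavior

**Example 3.3: Cases (3) and (4).** On $\mathbb R\times\mathbb T^2$, let $\alpha=dt+\omega$ and $g=-\alpha^2+dx^2+dy^2$. Here $\omega$ is a constant unit 1-form whose dual vector has irrational slope. Then $dt\ge0$, with equality only on null vectors over that direction. No circuit has lapse 0, but the null lines in $\{t=0\}$ are imprisoned. This is case (3).

Now delete one Killing orbit. Along an imprisoned curve $t$ would converge, producing an inextendible limit curve of constant $t$ in the same compact set. Its projection would be a dense line avoiding a neighborhood of the puncture, which is impossible. So the new spacetime is non-imprisoning.

A line missing the puncture returns arbitrarily close to its starting point. Closing it up gives circuits with a common initial segment and lapses tending to 0. Every clock form therefore has weight 1. This is case (4).

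**Example 3.4: Failure without tameness.** We first construct an example with $G=\mathbb Z$ and then convert it into a stationary one.

*The periodic example.* This is a periodic variant of the familiar slit cylinder. On $\mathbb R\times(\mathbb R/4\mathbb Z)$, take $g=-4\,du\,d\phi$, with $u$ and $\phi$ nondecreasing on causal curves. From each line $\phi=j$, with $j$ an integer, delete

- the points with $u\in[0,\frac12]+\mathbb Z$ if $j$ is even;
- the points with $u\in[\frac12,1]+\mathbb Z$ if $j$ is odd.

Call the result $M_0$. Integer translation of $u$ is advancing, since a timelike curve can wind once around through the gaps. Let $\alpha=du+d\phi$, so that $g=g_\alpha$.

Let $k_j(u)$ be the largest integer $k\le2u$ with $k\equiv j+1\pmod 2$. On the column $j\le\phi\le j+1$, put
$$\Phi=\tfrac13\big(u+(\phi-j)+k_j(u)\big).$$
In the gaps of the line $\phi=j+1$ we have $k_{j+1}=k_j+1$, so $\Phi$ is well defined. It is also equivariant. It jumps upward across certain horizontal segments, and elsewhere $d\Phi=\alpha/3$.

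Thus $\Delta\Phi\ge L_\alpha/3$ along causal curves, and $\operatorname{wt}(\alpha)\le\frac23$. By Proposition 2.1, $M_0$ is distinguishing.

However, no function $\sigma$ is temporal on a band $\{|u|<\delta_0\}$ of $M_0$. Consider the closed curve that crosses the even lines at $u=-\delta$ and the odd lines at $u=\delta$, changing level linearly over the middle third of each column. Its horizontal parts are causal, so $\sigma$ increases on them. On the middle thirds of $\{u=0\}$, which are compact, we have $d\sigma(\partial_\phi)>0$. So for small $\delta$, $\sigma$ increases on the sloping parts too. This is impossible on a closed curve, and $M_0$ is not stably causal.

*The stationary example.* Form $(\hat M,\hat g)$ from $M_0$ by (2.3), with $c=\epsilon=\frac19$. Put $F=\Phi-r$ and $\alpha'=\alpha/3-dr$. By (2.4), $\alpha'$ is a clock form. The function $F$ is equivariant, and $\Delta F\ge L_{\alpha'}$ along causal curves.

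Let $D$ be a small closed disk about $(u,\phi)=(\frac14,\frac12)$ in the orbit space $M_0/\mathbb Z$. Over $D$, the function $F$ is smooth and temporal. There we can write
$$\hat g=-N^2dF^2+|dq-b\,dF|^2,$$
with $N$, the shift vector $b$ and the spatial metric independent of $F$. Replace $b$ by $\mu b$, where $\mu:D\to[0,1]$ is smooth, equals 1 near $\partial D$, and vanishes at the center. Call the new metric $g'$. The action remains isometric, and the orbit $\Gamma$ over the center is now timelike.

Every projected velocity with a $\hat g$-timelike lift also has a $g'$-timelike lift. Indeed, if $|\dot q-b|<N$, then $|\dot q-a\mu b|<aN$ for $a=1/\mu$ where $\mu>0$, and for large $a$ where $\mu=0$. This condition on $a$ is open and convex, so the lifts can be chosen continuously along a curve. Timelike circuits through every point therefore persist.

The form $\alpha'$ is still a clock form, and $\Delta F\ge L_{\alpha'}$ still holds. So the action is advancing and $\operatorname{wt}(\alpha')\le0$. By Lemma 1.2, $\hat M=I^+(\Gamma)\cap I^-(\Gamma)$. By Proposition 2.1, $(\hat M,g')$ is distinguishing.

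If $(\hat M,g')$ were stably causal, Proposition 2.4 would give a temporal function $\sigma(x)-r$. As in Theorem 2.9, $\sigma$ would be temporal on $M_0$ away from the preimage of $D$. It would then be temporal on a band about $u=0$, which we have excluded.

Thus $(\hat M,g')$ is the domain of outer communication of a timelike Killing orbit, and it is distinguishing but not stably causal. The splitting theorem of [JS] extends to all tame actions, but not to arbitrary ergoregions.
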